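\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\oQ}{\overline{Q}}

\title{Steady three-dimensional flows of the FENE dumbbell polymer model with centre-of-mass diffusion: existence and regularity of solutions for arbitrary forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stress of a dilute polymer solution is a moment of a configurational distribution, which is in turn driven by the flow. Ciuperca and Palade showed that the FENE dumbbell model has a unique steady distribution in any prescribed homogeneous flow. We treat the coupled problem: the steady Navier--Stokes--Fokker--Planck system with centre-of-mass diffusion, in a bounded domain of dimension two or three. We prove that a classical solution exists for every smooth body force and tangential wall velocity, and that every weak solution with finite dissipation is classical. There is no restriction on the Reynolds number, the Weissenberg number or the polymer concentration. The main tool is a strong maximum principle for the distribution of spring lengths that is uniform in the size of the velocity gradient.
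\end{abstract}

\begin{flushleft}
Keywords: FENE dumbbells; steady viscoelastic flows; large data; regularity of weak solutions; Krein--Rutman theorem; barrier functions.
\end{flushleft}

\section{Introduction}

In the kinetic theory of dilute polymer solutions \cite{bird}, a macromolecule is represented by two beads joined by a spring. The finitely extensible nonlinear elastic (FENE) spring has a maximal length, at which its force becomes infinite. We first recall the model.

Let $n\in\{2,3\}$. The fluid fills a bounded, connected, smooth domain $Q\subset\R^n$ with unit normal $N$. We write $y\in Q$ for the position and $x\in\Omega=B(0,1)$ for the rescaled connector vector. Put
$$g=1-|x|^2,\qquad M=g^\delta,\qquad U=-\log M .$$
We call $g$ the \emph{gap}: it vanishes at full extension. With $\kappa=\nabla u$, $\kappa_{ij}=\partial_ju_i$, a steady flow is a solution of
\begin{gather}
u\cdot\nabla u-\nu\Delta u+\nabla p=\mu\nabla\cdot S+f,\qquad \nabla\cdot u=0,\qquad u|_{\partial Q}=u_w,\label{ns}\\
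u\cdot\nabla_y\psi-\ep\Delta_y\psi=\nabla_x\cdot\Big[M\nabla_x\Big(\frac\psi M\Big)-\kappa x\,\psi\Big],\qquad \partial_N\psi|_{\partial Q}=0,\label{fp}\\
\psi\ge0,\qquad\int_\Omega\psi\,dx=1,\qquad S=2\delta\int_\Omega\frac{x\otimes x}{g}\,\psi\,dx .\label{st}
\end{gather}
Here $\nu>0$ is the solvent viscosity, $\mu>0$ is proportional to the polymer concentration, and $\ep>0$ is the centre-of-mass diffusivity. The walls are impermeable but may move: $u_w\cdot N=0$. The unit of time makes the configurational diffusivity equal to one, so the Weissenberg number is measured by the size of $f$ and $u_w$.

For $\mu=0$, the existence of steady flows for arbitrary data goes back to Leray \cite{leray}. For viscoelastic fluids the corresponding question, existence at high Weissenberg number, has proved much harder. Renardy \cite{ren} constructed slow steady flows for differential constitutive laws. With stress diffusion, El-Kareh and Leal \cite{el} obtained weak solutions at all Deborah numbers for a macroscopic closure of the dumbbell model. Chupin and Martin \cite{cm} studied the steady diffusive Oldroyd model, with a smallness condition outside the corotational case.

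For the kinetic FENE model, Ciuperca and Palade \cite{cp} solved the steady configurational equation in an arbitrary homogeneous flow; see also \cite{chu}, and \cite{jllo} for long-time behaviour. The evolution problem has global weak solutions, by Barrett and S\"uli \cite{bs} for $\ep>0$ and by Masmoudi \cite{mas} for $\ep=0$. Busuioc et al.\ \cite{bcip} obtained strong solutions near equilibrium in planar domains, for $\ep=0$. La proved large-data regularity in the plane for diffusive models with polynomial springs \cite{la1} and with rigid rods \cite{la2}. We know of no earlier result that gives three-dimensional steady solutions of \eqref{ns}--\eqref{st} for large data, or the regularity of its weak solutions. We prove both here.

The obstacle is the following. The energy estimate places $\kappa$ and $S$ in $L^2$. The standard estimates for \eqref{fp} control $S$ pointwise only if the potential $|\kappa|^2$ is subcritical, which for $n=3$ asks for more than $\kappa\in L^3$. Between these exponents $S$ can be as large as $\kappa$, because almost fully extended springs respond like rigid rods. They add an anisotropic viscosity about which we know only that it is bounded. Elliptic systems with such coefficients can have unbounded solutions in dimension three \cite{dg}.

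Our starting point is the method of \cite{cp}: positivity, a strong maximum principle proved with exponential barriers, and the Krein--Rutman theorem give information on $\psi$ however large the velocity gradient is. We use this method to solve \eqref{fp} for a given inhomogeneous flow. We then apply an exponential barrier in the gap variable, as follows. At each length scale around a point $y$, the flow changes the gap by a characteristic amount $H$. If springs with gap comparable to $H$ are present at that scale, they are also present at $y$ itself. The total mass at $y$ is one, so this happens at a bounded number of scales. At every other scale the springs are either rigid or slack, the added viscosity is smooth, and the dissipation decays.

Besides the ideas of \cite{cp}, we use Moser's logarithmic test function \cite{moser} and the classical blow-up method for elliptic systems (see \cite{gm} for Stokes systems).

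The paper is arranged as follows:
\begin{itemize}
\item Section \ref{main} defines weak solutions and states the theorem;
\item Section \ref{prel} contains the linear theory, the maximum principle and two decay estimates;
\item Section \ref{proof} proves the theorem.
\end{itemize}

\section{Functional framework and statement of the main result}\label{main}

As in \cite{cp}, $L^2_M$ and $H^1_M$ are the Hilbert spaces of functions on $\Omega$ with squared norms $\|\varphi\|^2$ and $\|\varphi\|^2+|\varphi|_1^2$, where
$$\|\varphi\|^2=\int_\Omega\frac{\varphi^2}{M}\,dx,\qquad|\varphi|_1^2=\int_\Omega M\Big|\nabla\frac\varphi M\Big|^2dx .$$
For $\delta>1$ the embedding $H^1_M\subset L^2_M$ is compact, and Hardy's inequality gives
\begin{equation}\label{hardy}
\|\varphi/g\|\le C\|\varphi\|_{H^1_M}.
\end{equation}
Set $\cV=H^1(Q;L^2_M)\cap L^2(Q;H^1_M)$. For a function $\Theta$ of $x$ we write
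$$\av\Theta(y)=\int_\Omega\Theta\,\psi(y,x)\,dx,\qquad\cL_0\Theta=\Delta\Theta-\nabla U\cdot\nabla\Theta,\qquad\cL\Theta=\cL_0\Theta+\kappa x\cdot\nabla\Theta .$$
Finally, let $\cD=-\ep\Delta_y+u\cdot\nabla_y$ and
$$m=\av{g^{-2}}^{1/2},\qquad\text{so that}\qquad m\ge1,\quad|S|\le2\delta m .$$

\begin{definition}
Let $u\in H^1(Q)$ be solenoidal and tangent to $\partial Q$. A \emph{weak solution of \eqref{fp}} is a function $\psi\ge0$ with $\av1=1$ and $m\in L^2(Q)$ such that
\begin{equation}\label{weak}
\int_Q\av{\cL\Theta}\chi=-\int_Q\av\Theta\,(\ep\Delta\chi+u\cdot\nabla\chi)
\end{equation}
for all $\Theta\in C^2_c(\Omega)$ and all $\chi\in C^2(\oQ)$ with $\partial_N\chi=0$. If also $u=u_w$ on $\partial Q$ and \eqref{ns} holds in distributions, then $(u,\psi)$ is a \emph{weak solution of \eqref{ns}--\eqref{st}}.
\end{definition}

By \eqref{hardy} applied to $\sqrt{M\psi}$, the condition $m\in L^2$ holds whenever the usual entropy dissipation $\iint\psi|\nabla_x\log(\psi/M)|^2$ is finite.

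\begin{theorem}[Existence and regularity]\label{thm}
Let $n\in\{2,3\}$, $\delta>1$ and $\nu,\mu,\ep>0$. Let $f\in C^\infty(\oQ)$ and $u_w\in C^\infty(\partial Q)$ with $u_w\cdot N=0$.
\begin{itemize}
\item[(i)] The system \eqref{ns}--\eqref{st} has a weak solution.
\item[(ii)] Every weak solution is classical: $u,p\in C^\infty(Q)$ and $\psi\in C^\infty(Q\times\Omega)\cap\cV$. For every $\beta\in(0,1)$,
\begin{equation}\label{bound}
\|u\|_{C^{1,\beta}(\oQ)}+\|S\|_{C^\beta(\oQ)}+\|\psi\|_{C^\beta(\oQ;L^2_M)}\le C,
\end{equation}
where $C$ depends only on $\beta$ and the data.
\item[(iii)] For every weak solution there are $0<c_1<c_2$ with $c_1M\le\psi\le c_2M$ on $\oQ\times\Omega$.
\end{itemize}
\end{theorem}

The range $\delta>1$ is that of \cite{bs}. In practice $\delta$ is about $50$ \cite{cp}.

\section{Preliminary results}\label{prel}

\subsection{Basic facts}

Since $u_w$ is tangential, Hopf's construction \cite[Chapter IX]{galdi} gives a smooth solenoidal extension $b$ of $u_w$ such that $|\int(v\cdot\nabla b)\cdot v|\le\frac\nu4\int|\nabla v|^2$ for all solenoidal $v\in H^1_0(Q)$. For $\tau\in[0,1]$, let $(P_\tau)$ be the system \eqref{ns}--\eqref{st} with the momentum equation replaced by
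\begin{equation}\label{tau}
\tau u\cdot\nabla u-\nu\Delta u+\nabla p=\tau\mu\nabla\cdot S+\tau f-(1-\tau)\nu\Delta b .
\end{equation}
Thus $(P_1)$ is our problem. Unless stated otherwise, $(u,\psi)$ is a weak solution of some $(P_\tau)$. The constants in $C$ and $\lesssim$ depend on the data, but not on $\tau$ or on the solution.

For $y\in\oQ$ put $Q_r=Q\cap B(y,r)$ and $\|F\|_r^2=r^{-n}\int_{Q_r}|F|^2$. We fix $r_0$ so small that, for $r\le r_0$, the set $Q_r$ is star-shaped with respect to a ball of radius $r/4$. The rescaled Poincar\'e, Sobolev and Bogovskii constants of $Q_r$ are then uniform.

A \emph{cutoff at scale $\rho$} is a smooth function $\zeta$ on $\oQ$ with $0\le\zeta\le1$, equal to $1$ on $Q_\rho$ and supported in $B(y,2\rho)$, such that $\partial_N\zeta=0$ and $|\nabla^k\zeta|\lesssim\rho^{-k}$ for $k=1,2$. To obtain one, compose a standard cutoff with a map that collapses a collar of width $\rho/100$ along the normals. We also fix a smooth nonincreasing $\omega$ with $\omega=1$ on $[0,1]$ and $\omega=0$ on $[2,\infty)$.

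We use the following standard estimates. Equations and inequalities for $\cD$ are meant weakly, with test functions that need not vanish on $\partial Q$.

\begin{itemize}
\item[(E1)] (Moser iteration, \cite[Chapter 8]{gt}.) Let $\|u\|_{L^6}\le C_0$ and $r^2\|V\|_r\le C_0$. If $0\le w\in H^1(Q_r)$ and $\cD w\le Vw+F$, then
$$\sup_{Q_{r/2}}w\le C(C_0)\Big(r^{-n}\int_{Q_r}w+r^2\|F\|_r\Big).$$
\item[(E2)] (\cite{gm}, \cite[Chapter IV]{galdi}.) Let $v\in H^1_0(Q)$ be solenoidal, and let $-\nu\Delta v+\nabla p=\nabla\cdot F_1+f_1+F_2$ in $Q_r$ with $F_2\in H^{-1}(Q)$. Then for $\theta\le1/2$,
$$\|\nabla v\|_{\theta r}\lesssim\theta^{-n/6}\big(\|\nabla v\|_r+\|F_1\|_\infty+\|f_1\|_\infty\big)+(\theta r)^{-n/2}\|F_2\|_{H^{-1}} .$$
This follows from the local $W^{1,6}$ estimate, after subtracting the Stokes solution in $Q$ with force $F_2$.
\item[(E3)] (\cite{dav,lun}.) The Neumann heat semigroup $T_t=e^{t\ep\Delta}$ has a Gaussian upper bound for $t\le1$. For $0\le\beta<1$, $1<q\le\infty$ and $t\le1$,
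$$\|T_tF\|_{C^\beta}+t^{1/2}\|T_t\nabla\cdot F\|_{C^\beta}\lesssim t^{-\beta/2-n/(2q)}\|F\|_{L^q},$$
where $\nabla\cdot$ is minus the adjoint of the gradient on $H^1(Q)$.
\end{itemize}

For a function of the gap we have
\begin{equation}\label{Lh}
\cL h(g)=h'(g)\Big(\frac{4\delta|x|^2}g-2\kappa:x\otimes x-2n\Big)+4|x|^2h''(g).
\end{equation}
Call $\Theta\in C^2(\Omega)$ \emph{admissible} if $\Theta$, $\nabla\Theta$ and $g\cL_0\Theta$ are bounded. Every $\Theta\in C^2(\overline\Omega)$ is admissible.

\begin{lemma}\label{mom}
Let $\psi$ be a weak solution of \eqref{fp} and let $\Theta$ be admissible. Then \eqref{weak} holds, $\av\Theta\in H^1(Q)\cap C(\oQ)$, and $\cD\av\Theta=\av{\cL\Theta}$.
\end{lemma}

\begin{proof}
Apply \eqref{weak} to $\Theta\,(1-\omega(g/\eta))$. By \eqref{Lh}, the terms in which $\omega$ is differentiated are $O\big((|\kappa|g^{-1}+g^{-2})1_{g\le2\eta}\big)$. Their integrals vanish as $\eta\to0$, because $\kappa,m\in L^2$.

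So $\av\Theta$ is a bounded very weak solution of the Neumann problem for $-\ep\Delta$, with right side $\av{\cL\Theta}-\nabla\cdot(u\av\Theta)$. Here $\av{\cL\Theta}\in L^2$ and $u\av\Theta\in L^6$. Hence $\av\Theta$ lies in $H^1$ and is H\"older continuous.
\end{proof}

Consequently, for \emph{every} $y\in\oQ$ the functional $\Theta\mapsto\av\Theta(y)$ defines a probability measure $\mathbb P_y$ on $\overline\Omega$. It equals $\psi(y,x)\,dx$ for almost every $y$.

For $0<\sigma\le1$ put
$$m_\sigma=\av{(g+\sigma)^{-2}}^{1/2},\qquad\phi_\sigma=\delta\int_g^\infty\omega(s/\sigma)\frac{ds}s .$$
Then $1/2\le m_\sigma\le\min(m,1/\sigma)$. Since $\phi_\sigma\le2\delta(\sigma/g)1_{g\le2\sigma}$, we have
\begin{equation}\label{phi}
0\le\av{\phi_\sigma}\lesssim\sigma^2m\,m_\sigma\le\sigma m .
\end{equation}

\begin{lemma}[Energy inequalities]\label{en}
Let $c_\delta=4\delta(\delta-1)$. For $0\le\chi\in C^2(\oQ)$ with $\partial_N\chi=0$,
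\begin{equation}\label{loc}
c_\delta\int\chi m^2\le\int\chi\,\kappa:S+C\int\chi(|\kappa|+m)m_\sigma+\int\av{\phi_\sigma}\,|\ep\Delta\chi+u\cdot\nabla\chi| .
\end{equation}
Moreover $\|u\|_{H^1}+\|m\|_{L^2}\lesssim1$.
\end{lemma}

\begin{proof}
Identity \eqref{weak} holds for $\phi_\sigma$: replace $g$ by $g+\eta$ in its definition and use dominated convergence. By \eqref{Lh}, with $\omega,\omega'$ evaluated at $g/\sigma$,
$$\cL\phi_\sigma=\omega\Big[\frac{2\delta\,\kappa:x\otimes x}g-\frac{c_\delta|x|^2}{g^2}+\frac{2n\delta}g\Big]-\frac{4\delta|x|^2\omega'}{\sigma g}.$$
We have $|x|^2=1-g$, $(1-\omega)/g\lesssim(g+\sigma)^{-1}$ and $|\omega'|/(\sigma g)\lesssim(g+\sigma)^{-2}$. Therefore
$$\av{\cL\phi_\sigma}\le\kappa:S-c_\delta m^2+C(|\kappa|+m)m_\sigma,$$
which gives \eqref{loc}.

With $\chi=1$ and $\sigma=1$ we get
$$c_\delta\|m\|_{L^2}^2\le\int\kappa:S+C(\|\kappa\|_{L^2}+\|m\|_{L^2}).$$
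Testing \eqref{tau} with $v=u-b$ gives
$$\frac\nu2\|\nabla v\|_{L^2}^2+\tau\mu\int\kappa:S\le C+C\tau\mu\|m\|_{L^2}.$$
Multiply the first inequality by $\tau\mu$ and add. This bounds $\|\nabla v\|_{L^2}$, and the first inequality then bounds $\|m\|_{L^2}$.
\end{proof}

The two quantities that we follow across scales are
$$E(r)=r\big(\|\kappa\|_r^2+\|m\|_r^2\big)^{1/2},\qquad H(r)=rE(r).$$
Heuristically, $H(r)$ is the change in the gap of a dumbbell while it diffuses across $Q_r$. Since $n\le3$ and $m\ge1$, for $\theta\le1$ we have
\begin{equation}\label{triv}
E(\theta r)\le\theta^{-1/2}E(r),\qquad H(\theta r)\le\theta^{1/2}H(r),\qquad r\lesssim E(r),\qquad H(r)\lesssim r^{1/2}.
\end{equation}
We decrease $r_0$ so that $H\le1$.

\subsection{The configurational equation in a given flow}

In this subsection $u$ is any solenoidal field tangent to $\partial Q$. For $u\in C^1(\oQ)$, define on $\cV$ the form
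$$\fa(\psi,\varphi)=\iint\frac{\ep\nabla_y\psi\cdot\nabla_y\varphi+(u\cdot\nabla_y\psi)\varphi}M+\iint\Big[M\nabla_x\frac\psi M-\kappa x\psi\Big]\cdot\nabla_x\frac\varphi M .$$
The next proposition carries the argument of \cite{cp} over to inhomogeneous flows.

\begin{proposition}\label{kr}
Let $u\in C^1(\oQ)$. There is a unique $\psi\in\cV$ with $\fa(\psi,\cdot)=0$ and $\av1=1$. It is a weak solution of \eqref{fp}, and $c_1M\le\psi\le c_2M$ for some $0<c_1<c_2$.
\end{proposition}

\begin{proof}
Let $(\cdot,\cdot)$ be the scalar product of $L^2(Q;L^2_M)$. For large $\alpha$ the form $\fa+\alpha(\cdot,\cdot)$ is coercive. Its solution operator $B_\alpha$ is compact on $L^2(Q;L^2_M)$. Testing with the negative part shows that $B_\alpha$ preserves positivity.

Since $\fa(\cdot,M)=0$, we have $B_\alpha^*M=M/\alpha$, so the spectral radius of $B_\alpha$ is positive. By the Krein--Rutman theorem, a compact positive operator with positive spectral radius has a nonnegative eigenvector; call it $\psi$. Pairing with $M$ shows that the eigenvalue is $1/\alpha$, that is, $\fa(\psi,\cdot)=0$. Testing with $M\chi(y)$ gives $\cD\av1=0$. So $\av1$ is constant and can be normalised. By \eqref{hardy}, $m\in L^2$.

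If $\fa(\varphi,\cdot)=0$, then $|\varphi|\le\alpha B_\alpha|\varphi|$, and both sides have the same integral. Hence $\varphi^+$ and $\varphi^-$ are also solutions. The equation is uniformly elliptic with bounded coefficients on compact subsets of $\oQ\times\Omega$. By Harnack's inequality, a nonzero nonnegative solution is continuous and positive there. Every solution therefore has a constant sign, which gives uniqueness.

Let $2\lambda=\|\kappa\|_\infty+1$ and $\Psi_\pm=Me^{\pm\lambda|x|^2}$. The operator associated with $\fa$ sends $\Psi_\pm$ to
$$\Psi_\pm\Big[\frac{2\delta}g\big(\pm2\lambda|x|^2-\kappa:x\otimes x\big)+O(1)\Big].$$
So, for small $g_0$, $\Psi_+$ is a supersolution and $\Psi_-$ is a subsolution in $\{g<g_0\}$. If $\varphi$ is supported in this layer, \eqref{hardy} gives $\|\varphi\|\lesssim g_0|\varphi|_1$. Thus $\fa$ is coercive on such functions when $g_0$ is small.

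Choose $c,c'>0$ with $c\Psi_-<\psi<c'\Psi_+$ on $\oQ\times\{g\ge g_0\}$. Testing with $(\psi-c'\Psi_+)^+$ and $(c\Psi_--\psi)^+$ extends these bounds to the layer.
\end{proof}

\begin{lemma}\label{lin}
Let $\psi$ be a weak solution of \eqref{fp}. Assume that $\|u\|_{H^1}\le R$ and that, for some $\alpha\in(0,1]$,
$$\|\kappa\|_r\le Rr^{\alpha-1}\qquad\text{for all }y\in\oQ,\ r\le r_0 .$$
\begin{itemize}
\item[(a)] We have $\sup_y\|\psi(y)\|\le C(R,\alpha)$.
\item[(b)] If $\|u\|_{W^{1,q}}\le R$ and $0<\beta<1-n/q$, then $\|\psi\|_{C^\beta(\oQ;L^2_M)}\le C(R,q,\beta)$.
\item[(c)] If $u\in C^1(\oQ)$, then $\psi$ is the solution of Proposition \ref{kr}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi_t=e^{t\cL_0}$ be the symmetric Markov semigroup of the form $\int|\nabla\Theta|^2M\,dx$. Write $|\cdot|_{(p)}$ for the norm of $L^p(M\,dx)$.

By \eqref{hardy}, a function $\Theta$ in the form domain satisfies $\Theta\sqrt M\in H^1(\Omega)\subset L^6$ and $\Theta\sqrt M/g\in L^2$. By H\"older's inequality, the form domain embeds in $L^s(M\,dx)$ for some $s>2$. Hence $\Pi_t$ is ultracontractive \cite[Theorem 2.4.2]{dav}: its norm from $L^1$ to $L^\infty$ is $O(t^{-D})$ for some $D$ and $t\le1$. Since $M\,dx$ is log-concave, we also have $2t|\nabla\Pi_t\Theta|^2\le\Pi_t(\Theta^2)$ \cite{bgl,ags}. Thus $\Theta_t=\Pi_t\Theta$ satisfies, for $1\le p_1\le p_2\le2$ and $t\le1$,
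\begin{equation}\label{ultra}
|\Theta_t|_{(p_1')}+t^{1/2}|\nabla\Theta_t|_{(p_1')}\lesssim t^{-\gamma}|\Theta|_{(p_2')},\qquad\gamma=D(1/p_1-1/p_2).
\end{equation}

Let $\Theta\in C_c^\infty(\Omega)$. Then $\Theta_t$ is admissible for $t>0$, because $\cL_0\Theta_t=\Pi_t\cL_0\Theta$ is bounded. Differentiating $T_t\av{\Theta_t}$ in $t$ and using Lemma \ref{mom} gives
\begin{equation}\label{duh}
\av\Theta=T_1\av{\Theta_1}+\int_0^1T_t\big[\av{\kappa x\cdot\nabla\Theta_t}-\nabla\cdot(u\av{\Theta_t})\big]\,dt .
\end{equation}

(a) Put $N_p=\operatorname{ess\,sup}_y|\psi(y)/M|_{(p)}$, so that $N_1=1$. The Gaussian bound gives $\|T_t|\kappa|\|_\infty\lesssim t^{(\alpha-1)/2}$. Using also (E3) with $q=6$ and \eqref{ultra}, we find
$$\sup_y|\av\Theta|\lesssim N_{p_1}|\Theta|_{(p_2')}\Big(1+\int_0^1\big(t^{\alpha/2-1}+t^{-3/4}\big)t^{-\gamma}dt\Big).$$
By duality, $N_{p_2}\lesssim N_{p_1}$ whenever $\gamma<\min(\alpha/2,1/4)$. Finitely many steps bound $N_2$.

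(b) Part (a) applies with $\alpha=1-n/q$. Use \eqref{duh}, (E3) and \eqref{ultra} with $p_1=p_2=2$. The time singularity is $t^{-1/2-\beta/2-n/(2q)}$, which is integrable. Hence $\|\av\Theta\|_{C^\beta}\lesssim|\Theta|_{(2)}$.

(c) Let $L_0=-\nabla_x\cdot[M\nabla_x(\cdot/M)]$. By (a) and the Lax--Milgram theorem, the equation
$$(1-\ep\Delta_y+L_0)\tilde\psi=\psi-\nabla_y\cdot(u\psi)-\nabla_x\cdot(\kappa x\psi)$$
has a variational solution $\tilde\psi\in\cV$. The eigenfunctions $\Theta$ of $\cL_0$ are admissible by \eqref{ultra}. Test with $M\Theta\chi$, where $\chi$ is a Neumann eigenfunction, and compare with \eqref{weak}. This gives $\tilde\psi=\psi$, so $\psi\in\cV$ and $\fa(\psi,\cdot)=0$.
\end{proof}

\subsection{A strong maximum principle for the distribution of the gap}

We return to weak solutions of $(P_\tau)$. For $L\ge1$, let $I_L(r)$ be the event $\{H(r)/L\le g\le LH(r)\}$. The next lemma moves mass from a ball to its centre, with a constant that does not depend on the size of $\kappa$.

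\begin{lemma}[Strong maximum principle]\label{smp}
For all $\eta,\vartheta>0$ and $L\ge1$ there is $c>0$ with the following property. If $y\in\oQ$, $r\le r_0$, $E(r)\ge\eta$ and
$$r^{-n}\int_{Q_{3r/4}}\mathbb P_{y'}\big(I_L(r)\big)\,dy'\ge\vartheta,$$
then $\mathbb P_y\big(I_{2L}(r)\big)\ge c$.
\end{lemma}

\begin{proof}
Here constants may depend on $\eta,\vartheta,L$. Write $H=H(r)$. Fix a smooth $h$ with $0\le h\le1$, such that $h=0$ on $[1/L,L]$ and $h=1$ outside $[1/(2L),2L]$. For $\Lambda\ge1$ consider the barrier
$$\Theta=e^{-\Lambda h(g/H)},\qquad w=\av\Theta\in[e^{-\Lambda},1].$$
In \eqref{Lh}, the only term quadratic in $\Lambda$ is $4|x|^2\Lambda^2h'^2H^{-2}\Theta$, and it is nonnegative. Also $g\ge H/(2L)$ wherever $h'\neq0$. Hence
$$\cD w\ge-\Lambda Vw,\qquad V=C\big(|\kappa|H^{-1}+H^{-2}\big),\qquad r^2\|V\|_r\lesssim1+\eta^{-2}.$$
So $z=-\log w\ge0$ satisfies
\begin{equation}\label{log}
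\cD z+\ep|\nabla z|^2\le\Lambda V .
\end{equation}

Test \eqref{log} with the square of a function that equals $1$ on $Q_{3r/4}$ and vanishes outside $B(y,r)$. Since $r\|u\|_r\lesssim1$, we get $r\|\nabla z\|_{3r/4}\lesssim\sqrt\Lambda$. By hypothesis $w\gtrsim1$, that is $z\lesssim1$, on a subset of $Q_{3r/4}$ of measure at least $\vartheta r^n/2$. Poincar\'e's inequality then gives $\|z\|_{3r/4}\lesssim\sqrt\Lambda$.

Now drop the gradient term in \eqref{log} and apply (E1) on $Q_{\theta r}$, with $\theta\le1/2$ and $F=\Lambda V$. Since $(\theta r)^2\|V\|_{\theta r}\lesssim\theta^{1/2}$,
$$z(y)\le C_1\theta^{-n/2}\sqrt\Lambda+C_1\theta^{1/2}\Lambda,$$
with $C_1$ independent of $\theta$ and $\Lambda$. Choose $\theta$ small and then $\Lambda$ large, so that $z(y)\le\Lambda/2$. Then
$$e^{-\Lambda/2}\le w(y)\le e^{-\Lambda}+\mathbb P_y(I_{2L}(r)),$$
and we may take $c=e^{-\Lambda/2}-e^{-\Lambda}$.
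\end{proof}

\subsection{Decay of the dissipation}

We first treat the scales at which $E$ is small.

\begin{lemma}\label{small}
There are $\theta_1\in(0,1/8]$ and $\eta_0>0$ such that $r\le r_0$ and $E(r)\le\eta_0$ imply $E(\theta_1r)\le E(r)/2$.
\end{lemma}

\begin{proof}
Write $E=E(r)$ and $\rho=\theta r$, and assume $E\le\theta\le1/8$. Constants are independent of $\theta$. Put $s=\min(1,(\delta-1)/2)$ and use the barrier
$$h(g)=(g+\rho)^{-s}(g+r)^{s-2}\le g^{-2}.$$
With $\ell=-h'/h=\frac s{g+\rho}+\frac{2-s}{g+r}\le\frac2\rho$, formula \eqref{Lh} reads
$$\frac{\cL h}h=\ell\,(2\kappa:x\otimes x+2n)-4|x|^2\Big(\frac{\delta\ell}g-\frac{h''}h\Big).$$
Moreover,
$$\frac{\delta\ell}g-\frac{h''}h\ge\frac{s(\delta-1-s)}{(g+\rho)^2}-\frac C{(g+\rho)r}-\frac C{r^2}\ge-\frac{C'}{r^2}.$$
So $\cD\av h\le V\av h$ with $V=C((|\kappa|+1)/\rho+r^{-2})$. By \eqref{triv}, $r^2\|V\|_r\lesssim E/\theta+1\lesssim1$. Hence (E1) gives $\av h\lesssim\|m\|_r^2\le E^2/r^2$ on $Q_{r/2}$.

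We have $(g+r)^{-2}\le h$ and $(g+\rho)^{-2}\le\theta^{s-2}h$. Therefore, on $Q_{r/2}$,
\begin{equation}\label{pt}
m_r\lesssim E/r,\qquad\av{1_{g\le r}}\lesssim E^2,\qquad\rho\,m_\rho\lesssim\theta^{s/2}E .
\end{equation}

Split $S=S_1+S_2$, where $S_1$ comes from $\{g>r\}$ and $S_2$ from $\{g\le r\}$. By \eqref{pt} and the Cauchy--Schwarz inequality, $|S_1|\lesssim E/r$ and $|S_2|\lesssim Em$ on $Q_{r/2}$. Apply (E2) to $u-b$ on $Q_{r/2}$, with
$$F_1=\tau\mu S_1,\qquad f_1=\tau(f+\nu\Delta b),\qquad F_2=\tau\mu\nabla\cdot(S_21_{Q_{r/2}})-\tau(u\cdot\nabla u)1_{Q_{r/2}} .$$
Since $u$ is bounded in $L^6$ and $r\lesssim E$,
$$r^{-n/2}\|F_2\|_{H^{-1}}\lesssim E\|m\|_r+r^{1/3}\|\kappa\|_r\lesssim E^{4/3}/r .$$
We obtain $\rho\|\kappa\|_{2\rho}\lesssim\theta^{1/2}E+\theta^{-1/2}E^{4/3}$.

Finally use \eqref{loc} with $\sigma=\rho$ and $\chi=\zeta^4$, where $\zeta$ is a cutoff at scale $\rho$. By \eqref{phi}, the last integrand in \eqref{loc} is $\lesssim\zeta^2m\,m_\rho(1+\rho|u|)$. Young's inequality gives $\|m\|_\rho\lesssim\|\kappa\|_{2\rho}+\sup_{Q_{2\rho}}m_\rho$. Altogether,
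$$E(\theta r)\lesssim\big(\theta^{s/2}+\theta^{-1/2}E^{1/3}\big)E .$$
Choose $\theta=\theta_1$ small, and then $\eta_0\le\theta_1$ small.
\end{proof}

When $E$ is not small, the same decay holds provided that few springs at the centre have a gap comparable to $H$.

\begin{lemma}\label{large}
There are $\theta_2\in(0,1/8]$ and $L\ge1/r_0$ such that
$$r\le1/L,\qquad E(r)\ge\eta_0,\qquad\mathbb P_y(I_L(r))\le1/L$$
imply $E(\theta_2r)\le E(r)/2$.
\end{lemma}

\begin{proof}
Fix $\theta\le1/8$. Consider any sequence of solutions, parameters $\tau_j$, points $y_j$ and radii $r_j$ that satisfy the three hypotheses with $L=j$. Write $E_j,H_j$ for the values at $r_j$. It suffices to show that, along a subsequence,
\begin{equation}\label{goal}
\limsup E(\theta r_j)^2/E_j^2\le C_*\theta,
\end{equation}
with $C_*$ independent of $\theta$ and of the sequence. The lemma then follows by contradiction, with any $\theta_2$ such that $C_*\theta_2<1/4$. We pass to subsequences freely.

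\smallskip\noindent\emph{Rescaling.} Use the variable $z=(y'-y_j)/r_j$ in $D_j=(Q-y_j)/r_j$, and write $B_\rho=B(0,\rho)$. Put
$$K_j=\frac{E_j}{r_j}=\frac{H_j}{r_j^2},\qquad k_j=\frac\kappa{K_j},\qquad\Sigma_j=\frac S{K_j},\qquad m_j=\frac m{K_j},\qquad v_j=\frac{u-b}{r_jK_j}.$$
Then $K_j\to\infty$, $H_j\to0$, $H_jK_j=E_j^2\ge\eta_0^2$, and $\int_{D_j\cap B_1}(|k_j|^2+m_j^2)=1$. Also $k_j-\nabla v_j\to0$ uniformly, and $r_ju\to0$ in $L^6(D_j\cap B_1)$. Moments satisfy
$$\cD_j\av\Theta=r_j^2\av{\cL\Theta},\qquad\cD_j=-\ep\Delta_z+r_ju\cdot\nabla_z .$$

Extend all functions by zero outside $D_j$. There are two cases.
\begin{itemize}
\item If $B_{3/4}\subset D_j$ for all $j$, subtract from $v_j$ its mean over $B_{3/4}$ and set $D=\R^n$.
\item Otherwise $D_j$ converges smoothly to a half-space $D$ with $0\in\overline D$, and $v_j$ vanishes on a fixed proportion of $B_1$.
\end{itemize}
In both cases $v_j$ is bounded in $H^1(B_{3/4})$. By \eqref{tau},
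\begin{equation}\label{sc}
-\nabla\cdot(\nu\nabla v_j+\tau_j\mu\Sigma_j-q_jI)\to0\quad\text{in }L^{3/2}(D_j\cap B_{3/4}),
\end{equation}
and the rescaled pressure $q_j$, normalised to have mean zero, is bounded in $L^2$. So in $L^2(B_{3/4})$ we have $v_j\to v$ strongly and $(k_j,\Sigma_j,q_j)\rightharpoonup(\nabla v,\Sigma,q)$. We may assume $\tau_j\to\tau$.

By Lemma \ref{smp}, for each fixed $L$,
\begin{equation}\label{win}
\av{1_{I_L(r_j)}}\to0\quad\text{in }L^1(B_{3/4}).
\end{equation}
Fix $\lambda>0$. Splitting according to the size of the gap gives
$$m_{\lambda H_j}^2\le(\lambda L)^{-2}m^2+(\lambda H_j)^{-2}\av{1_{I_L(r_j)}}+(LH_j)^{-2}.$$
Divide by $K_j^2$, let $j\to\infty$ and then $L\to\infty$. This gives
\begin{equation}\label{slack}
m_{\lambda H_j}/K_j\to0\quad\text{in }L^2(B_{3/4}).
\end{equation}

\smallskip\noindent\emph{The orientation tensor of the extended springs.} Let
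$$A_j^\lambda=\av{x^{\otimes4}\,\omega(g/(\lambda H_j))}.$$
It acts on matrices as a nonnegative symmetric operator, and $|A_j^\lambda|\le1$. By \eqref{Lh},
$$|\cD_jA_j^\lambda|\lesssim(H_j+\lambda^{-1})(|k_j|+m_j)+(\lambda E_j)^{-2}.$$
By Caccioppoli's inequality, $A^\lambda_j$ is bounded in $H^1(D_j\cap B_{3/4})$ for each $\lambda$. Hence $A^1_j\to A$ in $L^2(B_{3/4})$. By \eqref{win}, $A_j^\lambda$ has this same limit for every $\lambda>0$.

For $\lambda\ge1$ and $\varphi\in C_c^\infty(B_{3/4})$, passing to the limit gives
$$\Big|\int_D\nabla A\cdot\nabla\varphi\Big|\lesssim\lambda^{-1}\|\varphi\|_{L^2}.$$
Let $\lambda\to\infty$. Then $A$ is harmonic in $D\cap B_{3/4}$ and satisfies the Neumann condition on $\partial D$. Since $|A|\le1$, even reflection shows that $A$ has a universal Lipschitz bound in $D\cap B_{5/8}$.

\smallskip\noindent\emph{The limiting constitutive law.} Take
$$\Theta=x\otimes x\int_0^g\omega(s/(\lambda H_j))\,ds,\qquad\text{so that }|\Theta|\le2\lambda H_j .$$
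By \eqref{Lh} and the product rule,
$$\av{\cL\Theta}=2S-2A_j^\lambda:\kappa+O\big(\lambda H_j(|\kappa|+m)+m_{\lambda H_j}\big).$$
The term $m_{\lambda H_j}$ accounts for the bounded terms, for the second derivative in $g$, and for the part of $S$ coming from $g\ge\lambda H_j$. Dividing by $K_j$ and using \eqref{slack}, we get
$$\cD_j\big(\av\Theta/H_j\big)=2\Sigma_j-2A_j^\lambda:k_j+o(1)\quad\text{in }L^2(D_j\cap B_{3/4}).$$
Pair this with $\varphi\in C_c^\infty(D\cap B_{3/4})$ and move $\cD_j$ onto $\varphi$. As $|\av\Theta/H_j|\le2\lambda$, we find $|\int(\Sigma-A:\nabla v)\varphi|\le C_\varphi\lambda$. Letting $\lambda\to0$ gives $\Sigma=A:\nabla v$. So
\begin{equation}\label{lim}
-\nabla\cdot(\nu\nabla v+\tau\mu A:\nabla v-qI)=0,\qquad\nabla\cdot v=0\qquad\text{in }D\cap B_{3/4},
\end{equation}
with $v=0$ on $\partial D\cap B_{3/4}$.

This is a coercive Stokes system with Lipschitz coefficients and a flat boundary. Its $H^2$ estimate \cite{gm} gives $\|\nabla v\|_{L^6(D\cap B_{1/2})}\lesssim1$. Hence
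\begin{equation}\label{dec}
\int_{D\cap B_{2\theta}}|\nabla v|^2\lesssim\theta^{2n/3}.
\end{equation}

\smallskip\noindent\emph{Convergence of the dissipation.} Let $\chi_j$ be a cutoff at scale $\theta r_j$, written in the variable $z$. We may assume that $\chi_j$ and $\nabla\chi_j$ converge boundedly almost everywhere, to $\chi$ and $\nabla\chi$.

Test \eqref{sc} with $\chi_jv_j$. The terms containing $\nabla\chi_j$ are products of a weakly and a strongly convergent sequence. Comparing with \eqref{lim} tested with $\chi v$, and using \eqref{dec}, we obtain
\begin{equation}\label{conv}
\lim\int\chi_j\big(\nu|k_j|^2+\tau_j\mu\,k_j:\Sigma_j\big)=\int\chi\big(\nu|\nabla v|^2+\tau\mu\nabla v:A:\nabla v\big)\lesssim\theta^{2n/3}.
\end{equation}

Next apply \eqref{loc} with $\chi_j$ and $\sigma=\lambda H_j$, and divide by $r_j^nK_j^2$. The second term on the right tends to zero by \eqref{slack}. The third is at most $C_\theta\lambda$, by \eqref{phi} and $H_j=r_j^2K_j$. Since $\lambda$ is arbitrary,
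\begin{equation}\label{pass}
c_\delta\int\chi_jm_j^2\le\int\chi_j\,k_j:\Sigma_j+o(1).
\end{equation}
In particular the last integral is at least $-o(1)$, so \eqref{conv} gives $\limsup\int\chi_j|k_j|^2\lesssim\theta^{2n/3}$. By \eqref{pass} and $|\Sigma_j|\le2\delta m_j$, the same bound holds for $\int\chi_jm_j^2$. Therefore
$$\frac{E(\theta r_j)^2}{E_j^2}=\theta^{2-n}\int_{D_j\cap B_\theta}(|k_j|^2+m_j^2)\le C_*\theta^{2-n/3}+o(1).$$
Since $n\le3$, this proves \eqref{goal}.
\end{proof}

\section{Proof of the main result}\label{proof}

\noindent{\bf Step 1} (Counting the scales).

Let $(u,\psi)$ be a weak solution of $(P_\tau)$ and let $y\in\oQ$. With $\theta_2$ and $L$ from Lemma \ref{large}, put $r_k=\theta_2^k/L$ for $k\ge1$. Call $k$ \emph{bad} if $\mathbb P_y(I_L(r_k))>1/L$.

By \eqref{triv}, $H(r_{k+1})\le\theta_2^{1/2}H(r_k)$. Hence each point of $\overline\Omega$ belongs to at most $J=1+4\log L/|\log\theta_2|$ of the events $I_L(r_k)$. As $\mathbb P_y$ is a probability measure, there are at most $LJ$ bad indices.

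Suppose that $E(r_1),\dots,E(r_k)\ge\eta_0$. At a bad index, $E$ grows at most by the factor $\theta_2^{-1/2}$. At any other index it is at least halved, by Lemma \ref{large}. So
$$E(r_{k+1})\le(2\theta_2^{-1/2})^{LJ}\,2^{-k}E(r_1),$$
and $E(r_1)\lesssim1$ by Lemma \ref{en}. Thus $E(r_k)<\eta_0$ for some $k\le k_*$, where $k_*$ depends only on the data.

From that radius on, Lemma \ref{small} applies repeatedly. Using \eqref{triv} for the remaining radii, we conclude that
\begin{equation}\label{morrey}
E(r)\lesssim r^\alpha\qquad\text{for all }y\in\oQ,\ r\le r_0,\qquad\alpha=\frac{\log2}{|\log\theta_1|}.
\end{equation}

\medskip\noindent{\bf Step 2} (Regularity).

By \eqref{morrey} and Lemma \ref{lin}(a), $\sup_y\|\psi(y)\|\lesssim1$. Since $\delta>1$, we have $\int_\Omega Mg^{-2}<\infty$. So $\psi\mapsto S$ is a bounded linear map on $L^2_M$, and $S$ is bounded.

We use the $W^{1,q}$ estimate for the Stokes system \cite[Chapter IV]{galdi} twice. As $u\otimes u$ is bounded in $L^3$, it first bounds $u$ in $W^{1,3}$. It then bounds $u$ in $W^{1,q}$ for every $q<\infty$. Lemma \ref{lin}(b) now bounds $\psi$ and $S$ in $C^\beta$ for every $\beta<1$. The Schauder estimate for the Stokes system \cite{gm} bounds $u$ in $C^{1,\beta}(\oQ)$. This proves \eqref{bound}, uniformly in $\tau$.

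By Lemma \ref{lin}(c) and Proposition \ref{kr}, $\psi\in\cV$ and (iii) holds.

Suppose that $\psi\in H^k_{\rm loc}(Q;L^2_M)$, as is true for $k=1$. Then $S\in H^k_{\rm loc}$, and interior Stokes regularity gives $u\in H^{k+1}_{\rm loc}$. Since $u$, $\kappa$ and $\|\psi\|$ are bounded, $u\psi$ and $\kappa\psi$ lie in $H^k_{\rm loc}(Q;L^2_M)$. The operator $1-\ep\Delta_y+L_0$ commutes with derivatives in $y$. Its energy estimate, applied to localised difference quotients, gives $\psi\in H^{k+1}_{\rm loc}(Q;L^2_M)$.

By induction $u$ and $p$ are smooth in $Q$. Then \eqref{fp} is an elliptic equation with smooth coefficients in $Q\times\Omega$, so $\psi$ is smooth there. This proves (ii).

\medskip\noindent{\bf Step 3} (Existence).

Let $X$ be the Banach space of solenoidal fields $v\in C^1(\oQ)$ that vanish on $\partial Q$. For $v\in X$ put $u=b+v$. Let $\psi$ be given by Proposition \ref{kr}, and let $S$ be its stress. Define $\Phi(v)$ as the solenoidal solution, vanishing on $\partial Q$, of
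$$-\nu\Delta\Phi(v)+\nabla p=\mu\nabla\cdot S+f+\nu\Delta b-u\cdot\nabla u .$$
By Lemma \ref{lin}(b) and the Schauder estimate, $\Phi$ maps bounded subsets of $X$ into bounded subsets of $C^{1,1/2}(\oQ)$. So $\Phi:X\to X$ is compact.

To prove continuity, let $v_k\to v$ in $X$. By Lemma \ref{lin}(a) and the energy identity, the corresponding $\psi_k$ are bounded in $\cV$. Each weak limit solves the problem of Proposition \ref{kr} for $u=b+v$, so $\psi_k\rightharpoonup\psi$ by uniqueness. The stresses are bounded in $C^{1/2}$ and therefore converge in $C^{1/4}$. Hence $\Phi(v_k)\to\Phi(v)$ in $X$.

If $v=\tau\Phi(v)$ with $\tau\in[0,1]$, then $(b+v,\psi)$ is a weak solution of $(P_\tau)$. By Step 2, all such $v$ lie in a fixed ball of $X$. The Leray--Schauder theorem \cite[Theorem 11.3]{gt} gives a fixed point of $\Phi$, which solves $(P_1)$. This proves (i). \qed

\section{Final comments}

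Theorem \ref{thm} extends Leray's existence and regularity theorem, for impermeable walls, to the kinetic FENE model with centre-of-mass diffusion. In particular, a branch of steady flows cannot end through a blow-up of the stress at finite forcing. The Maxwellian bounds found in \cite{cp} for homogeneous flows remain true for every steady flow.

The constant in \eqref{bound} is not explicit, because Lemma \ref{large} is proved by compactness. It depends on $\ep$, and diffusion is essential in Lemma \ref{smp}, so the theorem says nothing about $\ep=0$. We do not claim uniqueness for the coupled system, which can fail for large data even in a Newtonian fluid.

Steadiness enters through the inequality $H(\theta r)\le\theta^{1/2}H(r)$, which makes different scales test different ranges of the gap. The analogous inequality on parabolic cylinders is not available in dimension three, and our argument does not cover that evolution problem.

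\end{document}
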